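\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\phi}{\varphi}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Proper amalgams and fibre products]{Proper amalgams and tropical fibre products: \\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mineev's theorem that two matroids with a common restriction have a proper amalgam exactly when the tropical fibre product of their Bergman fans has no negative weights, in which case it is the Bergman fan of the amalgam. The argument rests on one formula for the weights of a Weil divisor. From tropical intersection theory it uses only that Weil divisors are balanced and commute.
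\end{abstract}

\maketitle

\section{Introduction}

An amalgam of two matroids $M_1$ and $M_2$ is a common extension of them to the union of their groundsets. For it to exist, the matroids must restrict to the same matroid $N$ on the overlap, but this is not enough. The best behaved amalgam is the proper one, in which the rank of each flat is given by inclusion-exclusion. Its classical theory, with several sufficient conditions for existence, can be found in \cite{Oxley}, Section 11.4.

Tropical geometry offers a way of gluing that always produces an answer. A loopless matroid $M$ is encoded by its Bergman fan $B(M)$ (\cite{AK}), and cycles in such fans can be intersected (\cite{FR}, \cite{Shaw}). Fran\c{c}ois and Hampe \cite{FH} defined the tropical fibre product by pulling back the diagonal, assuming one of the two maps to be locally surjective. Mineev \cite{Mineev} dropped this assumption, which allows negative weights to appear, and showed that they are the only obstruction to the proper amalgam.

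\begin{introthm}[\ref{th:main}; \cite{Mineev}, Theorem 4.1]
The fan $B(M_1)\times_{B(N)}B(M_2)$ has degree $1$. If $M_1$ and $M_2$ have a proper amalgam, this fan is its Bergman fan. If they do not, this fan has a negative weight.
\end{introthm}

The only earlier proof known to us is the one in \cite{Mineev}, which needs different tools for each of the three assertions. The degree is computed by push-forwards and the projection formula. The second assertion uses the description of matroid quotients by sequences of modular cuts (\cite{FR}, \cite{Shaw}). The third combines a theory of edge-weighted posets called Flag fans, the support theorem for pullbacks from \cite{FR}, and Fink's characterization of tropical linear spaces (\cite{Fink}, Theorem 6.5).

Our proof assumes none of these results, and there are two reasons why it can stay short. First, a single induction (Lemma \ref{lemma:closed}) shows that the rays of the fibre product respect the flats of every \emph{partial} proper amalgam. Applied to $N$, it replaces the support theorem. Applied to the whole amalgam, it replaces the modular cuts, and we never need to know whether the intermediate fans come from matroids. Second, the weights of the truncations of a fan obey a simple recursion \eqref{eq:rec}. Together with balancing, it yields the flat axioms for a positive fan of degree $1$ directly (Lemma \ref{lemma:positive}). Finally, the degree is $1$ because, on a suitable truncation, each function defining the fibre product \emph{is} the truncation function.

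Several ideas are taken from \cite{Mineev}. These are cut functions and their effect on ranks (Section 3 there), the comparison of the diagonal functions with the rank function of the amalgam, and the plan of first recognizing a positive fibre product as a Bergman fan and then reading off its ranks. Discarding a ray because a function is linear around it is a device used there for graph correspondences (Theorem 5.12), a separate topic that we do not treat. Mineev also remarks, without details, that Flag fans could replace Fink's theorem. Computing divisors flag by flag is standard; see \cite{HK} and \cite{Rau}.

Section \ref{sect:prelim} fixes the definitions. Section \ref{sect:cuts} derives the weight formula and its consequences for arbitrary fans, and Section \ref{sect:tfp} applies them to the fibre product.

\section{Preliminaries} \label{sect:prelim}

\subsection{Matroid theory}
All matroids are finite and loopless, and we follow \cite{Oxley}. The \textit{flat axioms} say that a family of subsets, containing the empty set and the groundset, is the family of flats of a matroid if and only if it is closed under intersections and, for each $F$ in the family and each $x\notin F$, some set covering $F$ in the family contains $x$. The \textit{local connectivity}
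$$\sqcap_M(A,B)=\rk_M A+\rk_M B-\rk_M(A\cup B)$$
lies between $0$ and $\min(\rk_M A,\rk_M B)$. By submodularity, it is non-decreasing in $A$ and in $B$. We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise.

Throughout, $M_1$ and $M_2$ are matroids on $E_1$ and $E_2$ with the same restriction $N$ to $T=E_1\cap E_2$. We assume that $E=E_1\cup E_2$ is non-empty, and put
$$s=\rk N,\qquad d=\rk M_1+\rk M_2-s.$$

\begin{definition}
An \textit{amalgam} of $M_1$ and $M_2$ is a matroid $M$ on $E$ with $M|_{E_i}=M_i$ for $i=1,2$. It is \textit{proper} if each of its flats $W$ has rank
$$\eta(W)=\rk_{M_1}(W\cap E_1)+\rk_{M_2}(W\cap E_2)-\rk_N(W\cap T).$$
\end{definition}

Let $L=M_1\oplus M_2$, a matroid of rank $d+s$ on $D=E_1\sqcup E_2$, and let $p\colon D\to E$ identify the two copies of $T$. For a matroid $M$ on $E$, let $\widehat M$ be the matroid on $D$ whose flats are the preimages of the flats of $M$. For $F=F^1\sqcup F^2\subseteq D$, where $F^i\subseteq E_i$, put
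$$\delta(F)=\sqcap_N(F^1\cap T,\,F^2\cap T).$$
This function is non-decreasing, with $\delta(\varnothing)=0$ and $\delta(D)=s$. For all $F\subseteq D$ and $W\subseteq E$ we have
\begin{equation} \label{eq:delta}
2\delta(F)\leqslant \rk_L F,\qquad \rk_L p^{-1}(W)-\delta(p^{-1}(W))=\eta(W).
\end{equation}

\subsection{Tropical geometry}
All our fans consist of cones of the braid fan, so we state the definitions of \cite{AR} for this case. Let $e_F\in\rr^D$ be the characteristic vector of $F\subseteq D$. A \textit{flag} of length $n$ is a chain
$$\bF=(\varnothing=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_n=D),$$
and $j$ is the \textit{position} of $F_j$ in it. The corresponding cone $\sigma_{\bF}$ is generated by $e_{F_1},\dots,e_{F_{n-1}}$ and $\pm e_D$. If a new set $G$ can be inserted into $\bF$, we denote the longer flag by $\bF+G$. The vector $e_G$ then represents the primitive normal vector of $\sigma_{\bF+G}$ relative to $\sigma_{\bF}$.

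\begin{definition}
A \textit{tropical fan} of dimension $n$ is an integer-valued function $Z$ on the flags of length $n$ which is \textit{balanced}: for each flag $\bF$ of length $n-1$, the vector $\sum_G Z(\bF+G)\,e_G$ lies in the linear span of $\sigma_{\bF}$.

A \textit{flag of $Z$} is a flag of non-zero weight, and a \textit{member of $Z$} is a set occurring in a flag of $Z$. The fan is \textit{positive} if all its flags have positive weight.
\end{definition}

A vector lies in the span of $\sigma_{\bF}$ exactly when it is constant on each block $F_{j+1}\setminus F_j$. A set $G$ inserted anywhere but between $F_j$ and $F_{j+1}$ either contains or avoids this block. Hence balancing means that, for all $\bF$ and $j$,
\begin{equation} \label{eq:bal}
\sum_{F_j\cup\{x\}\subseteq G\subsetneq F_{j+1}} Z(\bF+G)\quad\text{does not depend on } x\in F_{j+1}\setminus F_j.
\end{equation}
The \textit{Bergman fan} $B(Q)$ of a matroid $Q$ gives weight $1$ to the maximal flags of flats of $Q$, and weight $0$ to all other flags of length $\rk Q$. It is balanced by the flat axioms.

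A \textit{rational function} will mean a function $\phi$ on $\rr^D$ which is linear on every cone $\sigma_{\bF}$ and has integer values $\phi(e_F)$. These values determine it, and can be chosen freely for $F\neq\varnothing$.

\begin{definition}[\cite{AR}, Definition 3.4] \label{def:weil}
Let $Z$ be a tropical fan of dimension $n\geqslant2$. The \textit{Weil divisor} $\phi\cdot Z$ gives a flag $\bF$ of length $n-1$ the weight
$$(\phi\cdot Z)(\bF)=\sum_G \bigl(\phi(e_G)-\ell(e_G)\bigr)\,Z(\bF+G),$$
where $\ell$ is any linear function that agrees with $\phi$ on $\sigma_{\bF}$.
\end{definition}

The divisor depends only on the values $\phi(e_F)$ at the members $F$ of $Z$. The next statement is the one result of intersection theory that we use.

\begin{theorem}[\cite{AR}, Proposition 3.7] \label{th:AR}
Weil divisors are balanced, and $\phi\cdot(\psi\cdot Z)=\psi\cdot(\phi\cdot Z)$ for any rational functions $\phi$ and $\psi$.
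\end{theorem}

The \textit{truncation function} $\alpha$ is given by $\alpha(e_F)=-[F=D]$. The \textit{degree} $\deg Z$ of an $n$-dimensional fan is the weight of the flag $(\varnothing,D)$ in $\alpha^{n-1}\cdot Z$.

As usual, we give a product of Bergman fans the fan structure of the Bergman fan of the direct sum (\cite{FR}, Lemma 2.1). The \textit{diagonal functions} $\phi_1,\dots,\phi_s$ of \cite{FR}, Corollary 4.2, are linear on the cones of $B(N\oplus N)$, with $\phi_k(e_{A\sqcup B})=-[\sqcap_N(A,B)\geqslant k]$. They are numbered in the opposite order in \cite{Mineev}, which is immaterial by Theorem \ref{th:AR}.

\begin{definition}[\cite{FH}, Definition 3.6; \cite{Mineev}, Section 2]
Let $\pi\colon\rr^D\to\rr^{T\sqcup T}$ be the coordinate projection. The \textit{tropical fibre product} is
$$X=B(M_1)\times_{B(N)}B(M_2)=(\phi_1\circ\pi)\cdots(\phi_s\circ\pi)\cdot B(L).$$
\end{definition}

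It has dimension $d$. Since $\pi$ sends each cone of $B(L)$ into a cone of $B(N\oplus N)$, the definition amounts to
\begin{equation} \label{eq:X}
X=\psi_1\cdots\psi_s\cdot B(L),\qquad\text{where }\ \psi_k(e_F)=-[\delta(F)\geqslant k].
\end{equation}

\section{Cut functions} \label{sect:cuts}

In this section $Z$ is a tropical fan of dimension $n$. A \textit{cut} is a family $\cA$ of subsets of $D$ which is closed under taking supersets and contains $D$ but not $\varnothing$. Its \textit{cut function} is given by $\phi_{\cA}(e_F)=-[F\in\cA]$. Both $\alpha$ and $\psi_1,\dots,\psi_s$ are cut functions.

\begin{lemma}[Weight formula] \label{lemma:weight}
Let $\bF$ be a flag of length $n-1$, let $F_j$ be its last set outside the cut $\cA$, and let $x$ be any element of $F_{j+1}\setminus F_j$. Then
$$(\phi_{\cA}\cdot Z)(\bF)=\sum_{F_j\subsetneq G\subsetneq F_{j+1}}\bigl([x\in G]-[G\in\cA]\bigr)\,Z(\bF+G).$$
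\end{lemma}

\begin{proof}
A set of $\bF$ lies in $\cA$ exactly when it contains $x$, so we may take $\ell(v)=-v_x$ in Definition \ref{def:weil}. The two brackets cancel for $G\subseteq F_j$ and for $G\supseteq F_{j+1}$.
\end{proof}

If the sum is non-zero, then $\bF+G$ is a flag of $Z$ for some $G$ between $F_j$ and $F_{j+1}$. This gives the following.

\begin{corollary} \label{cor:position}
A set $F$ that has position $i$ in a flag of $\phi_{\cA}\cdot Z$ has position $i+[F\in\cA]$ in some flag of $Z$. \qed
\end{corollary}

For $0\leqslant j<n$, let $w(F_0,\dots,F_j)$ denote the weight of the flag $(F_0,\dots,F_j,D)$ in $\alpha^{n-1-j}\cdot Z$. Thus $w(F_0)=\deg Z$ and $w(F_0,\dots,F_{n-1})=Z(\bF)$. For the cut $\{D\}$, Lemma \ref{lemma:weight} says that, for $j\leqslant n-2$ and \emph{every} $x\notin F_j$,
\begin{equation} \label{eq:rec}
w(F_0,\dots,F_j)=\sum_{F_j\cup\{x\}\subseteq G\subsetneq D} w(F_0,\dots,F_j,G).
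\end{equation}
In particular, a chain with $w\neq0$ is the beginning of a flag of $Z$.

The recursion gives two ways to recognize a Bergman fan. The first is the irreducibility of Bergman fans (\cite{FR}, Lemma 2.4), and the second is the case of \cite{Fink}, Theorem 6.5, that we need. We prove both.

\begin{lemma} \label{lemma:rigid}
If all members of $Z$ are flats of a matroid $Q$ of rank $n$ on $D$, then $Z=(\deg Z)\,B(Q)$. In particular, $\deg B(Q)=1$.
\end{lemma}

\begin{proof}
Every flag of $Z$ is a maximal flag of flats. Let $\bF$ be any maximal flag of flats, and take $x\in F_{j+1}\setminus F_j$ in \eqref{eq:rec}. A non-zero term needs $G$ to be a flat of rank $j+1$ containing $F_j\cup\{x\}$, so only $G=F_{j+1}$ contributes. Hence $\deg Z=w(F_0)=w(F_0,F_1)=\dots=Z(\bF)$.
\end{proof}

\begin{lemma} \label{lemma:positive}
If $Z$ is positive and has degree $1$, then $Z=B(Q)$ for a matroid $Q$ on $D$.
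\end{lemma}

\begin{proof}
Let $\bF$ be a flag of $Z$ and let $x\notin F_j$. We make two observations.

\smallskip
(a) \textit{We can pass to a flag of $Z$ with $x\in F_{j+1}$, changing only sets that come after $F_j$ and do not contain $x$.}
Let $F_i$ be the last set not containing $x$, and suppose $i>j$. Remove $F_i$ and apply \eqref{eq:bal} to the step $F_{i-1}\subset F_{i+1}$. The sum is positive for the elements of $F_i\setminus F_{i-1}$, hence also for $x$. So $F_i$ can be replaced by a set containing $x$, and we repeat.

\smallskip
(b) \textit{All flags of $Z$ that begin with $F_0,\dots,F_j$ and have $x$ in the next set share that set.}
By \eqref{eq:rec}, all values of $w$ are non-negative, and along any flag of $Z$ we have
$$1=w(F_0)\geqslant w(F_0,F_1)\geqslant\dots\geqslant w(F_0,\dots,F_{n-1})\geqslant1.$$
Two different choices of the next set would therefore give $1\geqslant2$ in \eqref{eq:rec}.

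\smallskip
Now take two members $G=F_g$ and $H=F'_h$, lying in flags $\bF$ and $\bF'$ of $Z$. Suppose that the flags agree up to position $j\leqslant\min(g,h)$, as they do for $j=0$. If there is an element $x\in(G\cap H)\setminus F_j$, then $j<\min(g,h)$, and we apply (a) to both flags. This leaves $G$ and $H$ in place, and by (b) the new flags agree up to position $j+1$. Continuing in this way, we arrive at
$$G\cap H=F_j=F'_j.$$
So the members of $Z$ are closed under intersections.

If $G\subseteq H$, the same equality gives $j=g$ and $G=F'_g$. Hence the position of a member does not depend on the flag, and it strictly increases with inclusion. Consecutive sets of a flag of $Z$ are therefore covers in the family of members, and (a) shows that each $x$ outside a member $F$ lies in a cover of $F$. Thus the members satisfy the flat axioms. The resulting matroid $Q$ has rank $n$, and $Z=B(Q)$ by Lemma \ref{lemma:rigid}.
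\end{proof}

\section{Tropical fibre product} \label{sect:tfp}

\begin{theorem} \label{th:main}
Let $M_1$ and $M_2$ be matroids with common restriction $N$, and let $X=B(M_1)\times_{B(N)}B(M_2)$. Then:
\begin{enumerate}
\item \label{c:deg} $X$ is a tropical fan of degree $1$;
\item \label{c:amalg} if $M$ is a proper amalgam of $M_1$ and $M_2$, then $X=B(\widehat M)$, and the map $\rr^E\to\rr^D$, $v\mapsto v\circ p$, is an isomorphism of $B(M)$ onto $X$;
\item \label{c:pos} if $X$ is positive, then $M_1$ and $M_2$ have a proper amalgam.
\end{enumerate}
\end{theorem}

The following lemma will be used with $S=E$ for Claim \ref{c:amalg} and with $S=T$ for Claim \ref{c:pos}.

\begin{lemma} \label{lemma:closed}
Let $T\subseteq S\subseteq E$, and suppose that $M_1|_{S\cap E_1}$ and $M_2|_{S\cap E_2}$ have a proper amalgam $K$. Call a set $F\subseteq D$ \emph{closed} if it contains $p^{-1}(W_F)$, where $W_F=\cl_K(p(F)\cap S)$. Then every member of $X$ is closed.
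\end{lemma}

\begin{proof}
Put $\kappa(F)=\sqcap_K(F^1\cap S,\,F^2\cap S)$. This function is non-decreasing, and $\kappa\geqslant\delta$ because $K|_T=N$. It has two further properties.

\smallskip
(i) \textit{If $F$ is closed, then $\kappa(F)=\delta(F)$.}
Indeed, in this case $F^i\cap S=W_F\cap E_i$ for $i=1,2$. As $K$ is proper, both sides equal $\rk_N(W_F\cap T)$.

\smallskip
(ii) \textit{If $F$ is a flat of $L$ and $x\in p^{-1}(W_F)\setminus F$, then $\kappa(F\cup\{x\})=\kappa(F)+1$.}
Say $x$ lies in the summand $E_i$. Adding it raises the rank of $F^i\cap S$, because $F^i$ is a flat of $M_i$. It does not raise the rank of $p(F)\cap S$, because $p(x)\in W_F$.

\smallskip
Let $X_k=\psi_{k+1}\cdots\psi_s\cdot B(L)$, so that $X_s=B(L)$ and $X_0=X$. By Corollary \ref{cor:position}, members of $X_{k-1}$ are members of $X_k$, so all of them are flats of $L$. We prove by descending induction on $k$ that
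\begin{equation} \label{eq:ind}
\text{every member $F$ of $X_k$ with $\kappa(F)\geqslant k$ is closed.}
\end{equation}
The case $k=0$ is the lemma. The case $k=s$ follows from (ii), since $\kappa$ never exceeds $\kappa(D)=\delta(D)=s$.

Assume \eqref{eq:ind} for some $k\geqslant1$, and suppose that a flag $\bF$ of $X_{k-1}$ contains a non-closed set $F$ with $\kappa(F)\geqslant k-1$. Then $\kappa(F)=k-1$ by \eqref{eq:ind}. Choose $x\in p^{-1}(W_F)\setminus F$. We claim that every member $G$ of $X_k$ comparable with $F$ satisfies
\begin{equation} \label{eq:linear}
x\in G\iff\delta(G)\geqslant k.
\end{equation}
Each side implies $\kappa(G)\geqslant k$: the left one by (ii), as it forces $G\supseteq F\cup\{x\}$, and the right one because $\kappa\geqslant\delta$. Conversely, let $\kappa(G)\geqslant k$. Then $G\supseteq F$ by monotonicity, and $G$ is closed by \eqref{eq:ind}. Hence $x\in p^{-1}(W_G)\subseteq G$, and $\delta(G)=\kappa(G)\geqslant k$ by (i).

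Applied to the sets of $\bF$, the equivalence \eqref{eq:linear} shows that $x$ may be used in Lemma \ref{lemma:weight} to compute $(\psi_k\cdot X_k)(\bF)$. Applied to the inserted sets $G$, it shows that every term vanishes. So $X_{k-1}(\bF)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\textit{Claim \ref{c:deg}.} The fan $X$ is balanced by Theorem \ref{th:AR}. For $0\leqslant k\leqslant s$, let $Y_k=\alpha^{d+s-1-k}\cdot B(L)$, a fan of dimension $k+1$. By Corollary \ref{cor:position}, each member $F\neq D$ of $Y_k$ has $\rk_LF\leqslant k$. If $k\geqslant1$, then \eqref{eq:delta} gives $\delta(F)\leqslant k/2<k$. So $\psi_k$ and $\alpha$ agree on all members of $Y_k$, and $\psi_k\cdot Y_k=\alpha\cdot Y_k=Y_{k-1}$. By commutativity,
$$\alpha^{d-1}\cdot X=\psi_1\cdots\psi_s\cdot Y_s=Y_0,$$
and $\deg X=\deg B(L)=1$ by Lemma \ref{lemma:rigid}.

\smallskip
\textit{Claim \ref{c:amalg}.} By Lemma \ref{lemma:closed} with $S=E$ and $K=M$, each member $F$ of $X$ equals $p^{-1}(W_F)$, which is a flat of $\widehat M$. The rank of $\widehat M$ is $\eta(E)=d$, so $X=B(\widehat M)$ by Lemma \ref{lemma:rigid} and Claim \ref{c:deg}. The map $v\mapsto v\circ p$ sends $e_W$ to $e_{p^{-1}(W)}$ and has a coordinate projection as a left inverse. It is therefore an isomorphism of $B(M)$ onto $B(\widehat M)$.

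\smallskip
\textit{Claim \ref{c:pos}.} By Claim \ref{c:deg} and Lemma \ref{lemma:positive}, $X$ is the Bergman fan of a matroid on $D$. Since $N$ is a proper amalgam of $N$ and $N$, Lemma \ref{lemma:closed} applies with $S=T$. It shows that a member of $X$ containing one copy of an element of $T$ contains both. Hence $X=B(\widehat M)$ for a matroid $M$ on $E$.

By \eqref{eq:X} and Corollary \ref{cor:position}, each member $F$ of $X$ is a flat of $L$, and its position is
\begin{equation} \label{eq:position}
\rk_LF-\sum_{k=1}^s[\delta(F)\geqslant k]=\rk_LF-\delta(F).
\end{equation}
In a Bergman fan, position is rank. So, by \eqref{eq:delta}, each flat $W$ of $M$ has rank $\eta(W)$, and $W\cap E_i$ is a flat of $M_i$.

It remains to check that $M|_{E_i}=M_i$. Let $A\subseteq E_i$, let $I$ be a basis of $A$ in $M_i$, and let $W=\cl_MI$. The flat $W\cap E_i$ of $M_i$ contains $I$, hence $A$. Thus $\rk_MA=\rk_MW$, and
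$$|I|\geqslant\rk_MW=\eta(W)\geqslant\rk_{M_i}(W\cap E_i)\geqslant|I|.$$
Therefore $\rk_MA=|I|=\rk_{M_i}A$, and $M$ is a proper amalgam.
\end{proof}

The same tools can locate a negative weight without computing any intermediate divisor.

\begin{example}[\cite{Mineev}, Example 2.5]
Let $N$ consist of four points $1,2,3,4$ in general position in the plane. Obtain $M_1$ by adding a point $5$ at the intersection of the lines $13$ and $24$, and $M_2$ by adding a point $6$ at the same place. By Lemma \ref{lemma:closed} with $S=T$ and by \eqref{eq:position}, which does not use positivity, every member of $X$ has the form $p^{-1}(W)$, where $W\cap E_i$ is a flat of $M_i$, and has position $\eta(W)$. We write $W$ for $p^{-1}(W)$.

The only such proper sets containing $5$ are $5$ itself, in position $1$, and $1356$, $2456$, $56$, in position $2$. Taking $x=5$ in \eqref{eq:rec} gives $w(\varnothing,5)=\deg X=1$. At the next step, taking for $x$ a copy of $1$ or of $2$ gives $w(\varnothing,5,1356)=w(\varnothing,5,2456)=1$. Taking $x=6$ gives
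$$1=1+1+w(\varnothing,5,56).$$
So the flag $\varnothing\subset\{5\}\subset\{5,6\}\subset D$ has weight $-1$, as found in \cite{Mineev}, and there is no proper amalgam.
\end{example}

\end{document}
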